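\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Regularisation of the filter by the observation noise]
{The filtering density of jump diffusions with singular L\'evy measures.
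Regularisation by the observation noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlinear filtering, H\"ormander's condition, L\'evy processes}
\subjclass[2020]{Primary 60G35, 60H10; Secondary 60G30, 60G51}

\begin{abstract}
A partially observed jump diffusion with correlated noises is studied when the initial distribution and the L\'evy measures may be singular. It is shown that the Wiener noise in the observations turns the unknown times of the hidden jumps into a conditional density for the signal. This gives a H\"ormander theorem for the filter in which a scalar hidden L\'evy process need only have infinitely many jumps. For analytic systems with canonical jumps, a bracket condition is found which is necessary and sufficient for the density to exist for all L\'evy measures of index less than one. When the jump vector fields commute, a necessary and sufficient condition is obtained for each individual L\'evy measure.
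\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Z=(X_t,Y_t)_{t\in[0,T]}$ consist of a signal $X$ in $\R^d$ and an observation $Y$ in $\R^{d'}$, governed by
\begin{equation}\label{system}
\begin{split}
dX_t&=b(Z_t)\,dt+\sigma(Z_t)\,dW_t+\rho(Z_t)\,dV_t\\
&\quad+\int_{\fZ_0}\eta(Z_{t-},u)\,\hat N_0(du,dt)+\int_{\fZ_1}\xi(Z_{t-},u)\,\hat N_1(du,dt),\\
dY_t&=B(Z_t)\,dt+dV_t+\int_{\fZ_1}u\,\hat N_1(du,dt).
\end{split}
\end{equation}
Here $W$ and $V$ are Wiener processes of dimensions $d_1$ and $d'$, and $N_0$, $N_1$ are Poisson random measures with L\'evy measures $\nu_0$ on $\fZ_0=\R^m\setminus\{0\}$ and $\nu_1$ on $\fZ_1=\R^{d'}\setminus\{0\}$. These four noises and $Z_0$ are independent. We write $\hat N_i=N_i-{\bf1}_{|u|\le r}\nu_i(du)dt$, where $r=1$; the choice $r=0$ is also allowed if the small jumps are summable. The noises $W$ and $N_0$ do not appear in the equation for $Y$, and we call them \emph{hidden}.

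The filter is the conditional distribution $P_t(dx)=P(X_t\in dx\,|\,Y_s,\,s\le t)$. Davie, Germ and Gy\"ongy \cite{DGG} prove, under Lipschitz-type conditions, that $P_t$ has a density in $L_p$ if $P_0$ has one, and \cite{GG} does the same in Sobolev spaces. As is pointed out in \cite{DGG}, the hidden noise may be too weak to create a density which is not there initially. The purpose of this paper is to find out when it is strong enough.

For systems without jumps this question is well understood. By Bismut and Michel \cite{BM} and Kusuoka and Stroock \cite{KS}, the filter has a density if the Lie ideal generated by the columns of $\sigma$ spans $\R^d$. We refer to \cite{Kr} for coefficients measurable in time and to \cite{CCI} for Volterra Gaussian noises. In these results the density comes from the hidden Gaussian noise. The same source of regularity is used for jump diffusions, without conditioning, in \cite{FLT}.

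To obtain a density from the jumps, the methods of \cite{BGJ} and \cite{Pi} require the L\'evy measure to have a density, or to grow like a power at the origin. Nourdin and Simon \cite{NS} and Kulik \cite{Ku} found that no such condition is needed for the unconditional law of the solution of $dX=b(X)\,dt+dL$ when the drift is nondegenerate, and Simon \cite{Si} gave the exact criterion for invertible linear drifts. These authors differentiate the solution with respect to the times of the jumps. For \eqref{system} this is in general impossible. If a hidden jump is delayed by $\delta$, it crosses a piece of the path of $V$, and $X_t$ moves by an amount of order $\sqrt\delta$. Malliavin calculus in $V$ is not available either, since the filter is conditioned on the observations.

We show that this roughness itself creates a density. Let $S_j$, $R_k$ and $E_u$ denote the vector fields of the hidden Wiener noise, the observation noise and the small hidden jumps. Our first result, Theorem \ref{thm1}, states that if the Lie ideal generated by
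\[
S_j\quad\text{and}\quad[E_u,R_k]
\]
spans $\R^d$ at the initial point, then $P_t$ has a density for every $t>0$. The coefficients are assumed to be smooth. No regularity and no rate of growth are required of the L\'evy measures. For example, one scalar observation and one scalar hidden process with L\'evy measure $\sum_k\delta_{1/k!}$ can produce a filtering density in any dimension, with no drift and no hidden Wiener noise.

For analytic systems with canonical (Marcus) jumps we obtain necessary and sufficient conditions. They involve the larger ideal $\cJ$ in which the brackets of $E_u$ with the drift are also taken as generators. Theorem \ref{thm2} states that $\cJ$ spans $\R^d$ if and only if the density exists for all L\'evy measures of index less than one with the given directions of small jumps. Theorem \ref{thm3} concerns fixed L\'evy measures of any index, and commuting jump fields. It states that the density exists for all $t>0$ if and only if an explicit linear image of the hidden L\'evy process is absolutely continuous for all $t>0$. Some condition of this kind is unavoidable, since $X=L$ is a special case of \eqref{system}; see \cite[Section 27]{Sa} for that classical problem. We do not obtain a criterion for fixed L\'evy measures and general noncommuting jump fields.

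In the proofs we select finitely many hidden jumps and reveal the binary digits of their times one by one. Given the first $n$ digits, $X_t$ is close to a sum of L\'evy paths sampled at independent uniform times. The Fourier transform of such a sum is estimated by the second moment method used by Kahane \cite{Ka} for Brownian occupation measures; see \cite{FS} and \cite{LPS} for related estimates. The idea of deducing a density from short-time approximations with frozen coefficients comes from Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR}. Here it is applied on several time intervals at once, and combined with a stopping argument which removes the need for any quantitative nondegeneracy.

Section 2 contains the statements. Section 3 reduces them to local problems, and Section 4 gives a criterion for the existence of conditional densities. The main estimates are in Section 5, and the brackets are treated in Section 6. The theorems are proved in Sections 7 and 8.

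We end with some notation. Repeated indices $j\ge1$ and $k\ge1$ of the Wiener processes are summed. We write $(\cF_t)$ for the usual augmentation of the filtration generated by $Z_0$ and the noises, and $(\cF^Y_t)$ for the completed filtration of $Y$. For vector fields $U$, $U'$ and a diffeomorphism $\psi$ we set $[U,U']=(DU')U-(DU)U'$ and $\psi^*U=(D\psi)^{-1}U\circ\psi$, and $\exp U$ is the time-one map of $U$. A map of $\R^d$ is \emph{nonsingular} if preimages of Lebesgue null sets are null. Lebesgue measure on the space $\{0\}$ is the unit mass. Constants $C$ may change from line to line.

\section{Formulation of the main results}

\begin{assumption}\label{A1}
(i) The functions $b$, $\sigma$, $\rho$ and $B$ are infinitely differentiable. The functions $\eta$ and $\xi$ are Borel, and extend to infinitely differentiable functions on $\R^{d+d'}\times\{|u|\le1\}$.

(ii) There is a constant $K$ such that for all $z$ and $|u|\le1$
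\begin{gather*}
|b(z)|+|\sigma(z)|+|\rho(z)|\le K(1+|z|),\qquad|B(z)|\le K,\\
|\eta(z,u)|\le K|u|(1+|z|),\qquad|\xi(z,u)|\le K|u|(1+|z|).
\end{gather*}

(iii) The maps $x\mapsto x+\eta(x,y,u)$ and $x\mapsto x+\xi(x,y,u)$ are nonsingular for all $y$ and $u$.
\end{assumption}

Under this assumption \eqref{system} has a unique solution. Call a unit vector $e$ \emph{active} for $\nu_i$ if every open cone containing $e$ has infinite $\nu_i$-measure. Let $\cA_i$ be the linear span of the active vectors.

\begin{assumption}\label{A2}
We have $\nu_i(\fZ_i\setminus\cA_i)<\infty$ for $i=0,1$.
\end{assumption}

This holds for every L\'evy measure on the line, for every L\'evy process with independent components, and for every finite measure. It also holds under the wide cone condition of \cite{Ku}, which says that $\cA_i$ is the whole space.

We regard $N=N_0+N_1$ and $\nu=\nu_0+\nu_1$ as measures whose marks lie in the disjoint union of $\fZ_0$ and $\fZ_1$, and we write $\cA$ for the disjoint union of $\cA_0$ and $\cA_1$. Put $\zeta(z,u)=(\eta(z,u),0)$ for $u\in\fZ_0$ and $\zeta(z,u)=(\xi(z,u),u)$ for $u\in\fZ_1$. The jump maps are $\psi_u(z)=z+\zeta(z,u)$. With the standard basis $(e_k)$ of $\R^{d'}$, define vector fields on $\R^{d+d'}$ by
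\[
S_j=(\sigma^{\cdot j},0),\qquad R_k=(\rho^{\cdot k},e_k),\qquad E_u=\tfrac{d}{d\varepsilon}\zeta(\cdot,\varepsilon u)\big|_{\varepsilon=0},
\]
\[
R_0=(b-\rho B,0)-\tfrac12(DS_j)S_j-\tfrac12(DR_k)R_k-\int_{|u|\le r}\big(\zeta(\cdot,u)-{\bf1}_{\cA}(u)E_u\big)\,\nu(du).
\]
Let $\fg$ be the Lie algebra generated by $R_0,\dots,R_{d'}$, the fields $S_j$, and the fields $E_u$ with $u\in\cA$. Define two ideals of $\fg$:
\begin{align*}
\cI&\ \text{ is generated by the $S_j$ and by $[E_u,R_k]$,}\quad u\in\cA_0,\ 1\le k\le d';\\
\cJ&\ \text{ is generated by the $S_j$ and by $[E_u,R_k]$,}\quad u\in\cA_0,\ 0\le k\le d'.
\end{align*}
The $y$-components of the generators of $\fg$ are constant. Hence the spaces $\cI(z)\subset\cJ(z)$ of values at $z$ lie in $\R^d\times\{0\}$, which we identify with $\R^d$.

\begin{theorem}\label{thm1}
Let Assumptions \ref{A1} and \ref{A2} hold, and suppose that $\cI(Z_0)=\R^d$ almost surely. Then for every $t\in(0,T]$ the density $dP_t/dx$ exists almost surely.
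\end{theorem}

\begin{remark}
The simplest example is $X_t=\int_0^tY_s\,dL_s$ with $Y=V$, where $[R_1,E_1]=\partial_x$. The density exists whenever $\nu_0$ is infinite, but it need not belong to any $L_p$ with $p>1$. Indeed, take $r=0$ and $\nu_0=\sum_{k\ge1}\delta_{1/k!}$. With probability $e^{-kt}$ none of the $k$ largest jump sizes occurs before $t$. By Markov's inequality $P_t$ therefore gives mass at least $e^{-kt}/2$ to an interval of length $4t\sup_{s\le t}|Y_s|/k!$. For an $L_p$ density this contradicts H\"older's inequality as $k\to\infty$.
\end{remark}

\begin{remark}
If $d'\ge1$ and $\nu_0$ is infinite, the condition of Theorem \ref{thm1} is generic. Since $R_1$ has no zeros, the matrix $(\mathrm{ad}_{R_1}^kE(z))_{k=1}^{2d+d'}$ is a surjective linear function of the jet at $z$ of an $\R^d$-valued field $E$. The matrices of rank less than $d$ have codimension $d+d'+1$. So, by Thom's transversality theorem, for any $\rho$ and a residual set of jump fields $E$ we have $\cI(z)=\R^d$ for all $z$.
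\end{remark}

For the necessary and sufficient conditions we need one more assumption.

\begin{assumption}\label{A3}
The initial value $Z_0=z_0$ is nonrandom. In a neighbourhood of $z_0$ the generators of $\fg$ are real analytic, and $\psi_u=\exp E_u$ for all sufficiently small $u\in\cA$.
\end{assumption}

\begin{theorem}\label{thm2}
Let Assumptions \ref{A1}--\ref{A3} hold, with $r=0$.

(i) Suppose that $\cJ(z_0)=\R^d$ and
\begin{equation}\label{index}
\int_{|u|\le1}|u|^\alpha\,\nu(du)<\infty\quad\text{for some }\alpha\in(0,1).
\end{equation}
Then $dP_t/dx$ exists almost surely for every $t\in(0,T]$.

(ii) Suppose that $\cJ(z_0)\ne\R^d$. Then there are L\'evy measures with the same spaces $\cA_0$ and $\cA_1$, satisfying Assumption \ref{A2} and \eqref{index}, for which $P_t$ has a singular part with positive probability for all small $t>0$.
\end{theorem}

Let $L$ be a L\'evy process in $\R^m$ with L\'evy measure $\nu_0$ and no Gaussian part. Define the linear map
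\[
\Xi:\R^m\to\R^d/\cJ(z_0),\qquad\Xi u=E_u(z_0)+\cJ(z_0).
\]

\begin{theorem}\label{thm3}
Let Assumptions \ref{A1}--\ref{A3} hold, and suppose that for $z$ near $z_0$
\begin{equation}\label{comm}
[E_u,E_{u'}](z)\in\cI(z)\quad\text{for all }u\in\cA_0,\ u'\in\cA.
\end{equation}
Then $dP_t/dx$ exists almost surely for every $t\in(0,T]$ if and only if $\Xi L_t$ has an absolutely continuous distribution for every $t>0$.
\end{theorem}

\begin{remark}
Condition \eqref{comm} is automatic if the jumps are additive, or if $m=1$ and $\nu_1$ is finite. Consider, for instance,
\[
dX=C_0X\,dt+C_kX\circ dY^k+e\,dL,\qquad dY=B(X)\,dt+dV,
\]
with matrices $C_k$, a vector $e$, and a scalar $L$ with infinite L\'evy measure. Here $\cJ$ is spanned by the vectors $C_{k_1}\cdots C_{k_i}e$, $i\ge1$, with indices in $\{0,\dots,d'\}$. The density exists for all $t>0$ exactly in two cases: when $\cJ=\R^d$, and when $\cJ+\R e=\R^d$ and $L_t$ is absolutely continuous for all $t>0$.
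\end{remark}

\section{The reference measure and localisation}

\begin{definition}
Let $\cG$ be a $\sigma$-algebra of events. A \emph{$\cG$-negligible set} is a set $\Gamma\in\cG\otimes\mathcal B(\R^q)$ whose sections $\Gamma(\omega)$ are Lebesgue null. A random vector $F$ in $\R^q$ is \emph{$\cG$-regular on an event $\Omega'$} if $\Omega'\cap\{F\in\Gamma\}$ has probability zero for every $\cG$-negligible $\Gamma$.
\end{definition}

The singular part of a random measure is carried by the jointly measurable null set on which its upper density is infinite. Hence the conditional distribution of $F$ given $\cG$ is almost surely absolutely continuous if and only if $F$ is $\cG$-regular on $\Omega$. Regularity is unchanged by an equivalent change of measure.

Put $\tilde V_t=V_t+\int_0^tB(Z_s)\,ds$. By Girsanov's theorem there is a measure $Q$, equivalent to $P$, under which $(Z_0,W,\tilde V,N)$ has the law that $(Z_0,W,V,N)$ has under $P$. From now on we work under $Q$. The filtration $(\cF^Y_t)$ is generated by $Y_0$, $\tilde V$ and $N_1$. Since $Z_0$ is independent of the noise, Fubini's theorem allows us to assume that $Z_0=z_0$ is nonrandom also in Theorem \ref{thm1}.

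Fix $\varepsilon\in(0,1]$, and put $\fU=\{u\in\cA:0<|u|\le\varepsilon\}$ and $\fU_0=\fU\cap\fZ_0$. By Assumption \ref{A2} only finitely many atoms of $N$ have marks outside $\fU$. Between these atoms $Z$ satisfies
\begin{equation}\label{local}
\begin{split}
dZ={}&A(Z)\,dt+S_j(Z)\circ dW^j+R_k(Z)\circ d\tilde V^k\\
&+\int_{\fU}E_u(Z_-)\,\tilde N(du,dt)+\int_{\fU}\big(\zeta(Z_-,u)-E_u(Z_-)\big)\,N(du,dt),
\end{split}
\end{equation}
where $\tilde N=N-\nu\,dt$, and $A-R_0$ is a linear combination of fields $E_u$, $u\in\cA$. The last integral is an absolutely convergent sum. By It\^o's formula the form \eqref{local} is preserved by smooth changes of coordinates.

Given a bounded neighbourhood $O$ of $z_0$, we \emph{truncate} \eqref{local} as follows. We multiply the $x$-components of its coefficients by a smooth compactly supported function equal to $1$ near $\bar O$, and take $\varepsilon$ so small that $|D_z\zeta|\le1/2$ on $\fU$. Let $\Omega_t$ be the event that, up to time $t$, no atom has its mark outside $\fU$ and the solution of the truncated equation stays in $O$. On $\Omega_t$ this solution coincides with $Z$ up to time $t$, and $Q(\Omega_t)\to1$ as $t\to0$.

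We call an It\^o equation \emph{standard} if its drift, its diffusion coefficients and its jump coefficient divided by $|u|$ are bounded together with their derivatives of each order in the state variable, uniformly in $u\in\fU$. The It\^o form of the truncated equation is standard. By \cite{FK} or \cite[Chapter 3]{Kun}, the solution $\phi_{s,t}(z)$ of a standard equation started from $z$ at time $s$ has a version which is smooth in $z$, and
\begin{equation}\label{flow}
\sup_{s\le t\le T}\,\sup_z\,\E\big(|D\phi_{s,t}(z)|^p+|D^2\phi_{s,t}(z)|^p\big)<\infty\quad\text{for all }p\ge1.
\end{equation}
If moreover $|D_z\zeta|\le1/2$, the maps $\phi_{s,t}$ are diffeomorphisms. For the truncated equation the $y$-component of $\phi_{s,t}(x,y)$ is a translate of $y$ that does not depend on $x$. So its $x$-component is a diffeomorphism in $x$ for every $y$.

\begin{lemma}\label{propagate}
Suppose that for all small $s>0$ the vector $X_s$ is $\cF^Y_s$-regular on an event $\Omega'_s\in\cF_s$, and that $Q(\Omega'_s)\to1$ as $s\to0$. Then $dP_t/dx$ exists almost surely for every $t\in(0,T]$.
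\end{lemma}

\begin{proof}
Let $\Gamma$ be $\cF^Y_t$-negligible, and let $s<t$ be small. Truncate \eqref{local} outside a large ball, and let the finitely many atoms with marks outside the corresponding set $\fU$ act by the original maps $\psi_u$. For each $y$, the resulting map from the signal at time $s$ to the signal at time $t$ is a finite composition of nonsingular maps. It depends only on the noise after time $s$, which is independent of $\cF_s$. When this noise is frozen, the preimage of $\Gamma$ is $\cF^Y_s$-negligible. By Fubini's theorem $X_t\notin\Gamma$ almost surely on the part of $\Omega'_s$ where $Z$ stays in the ball. It remains to let the radius tend to infinity and then $s\to0$.
\end{proof}

In proving the existence of densities we may assume that $\nu_0$ is infinite. Otherwise we add to the hidden marks one independent coordinate, with L\'evy measure $\sum_k\delta_{1/k!}$, on which $\eta$ does not depend. This changes none of the hypotheses or conclusions.

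\section{A criterion for absolute continuity}

Let $(\kappa_n)$ be a bounded sequence in $L_1(\R^q)$ of even functions such that $\kappa_n*\varphi\to\varphi$ uniformly for every continuous compactly supported $\varphi$.

\begin{lemma}\label{criterion}
Let $\cG\subset\cH_1\subset\cH_2\subset\cdots$ be $\sigma$-algebras, let $F$ be a random vector in $\R^q$, and let $\mu_n$ be its conditional distribution given $\cH_n$. Set
\[
\Delta_n=|\mu_n*(\kappa_{n+1}-\kappa_n)|_{L_1}.
\]
Then $F$ is $\cG$-regular on the event $\{\sum_n\Delta_n<\infty\}$.
\end{lemma}

\begin{proof}
Fix $K>0$. Let $g_0=1$, and let $g_n$ be the indicator of $\{\Delta_1+\dots+\Delta_n\le K\}$. Then $g_n$ is $\cH_n$-measurable and decreases to a limit $g_\infty$, and $\sum_ng_n\Delta_n\le K$. Define random measures $m_n(dx)=\E(g_n{\bf1}_{F\in dx}\,|\,\cG)$ for $n\le\infty$, and put $f_n=m_n*\kappa_{n+1}$. We have
\[
f_n-f_{n-1}=m_n*(\kappa_{n+1}-\kappa_n)+(m_n-m_{n-1})*\kappa_n.
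\]
Conditioning first on $\cH_n$ in the first term, we get
\[
\E|f_n-f_{n-1}|_{L_1}\le\E(g_n\Delta_n)+C\,\E(g_{n-1}-g_n).
\]
The right-hand side is summable, so $f_n$ converges in $L_1$ almost surely. Since $m_n\to m_\infty$ in total variation, the limit is a density of $m_\infty$. Hence $\E(g_\infty{\bf1}_{F\in\Gamma})=\E\,m_\infty(\Gamma)=0$ for every $\cG$-negligible $\Gamma$. Letting $K\to\infty$ finishes the proof.
\end{proof}

\section{$L_1$-estimates}

Fix $t>0$ and marks $u_1,\dots,u_l\in\fU_0$, and write $\psi_i=\psi_{u_i}$. Let $\tau$ be independent of the noise and uniformly distributed on
\[
\mathbb T_l=\{0<\tau_1<\dots<\tau_l<t\},
\]
and put $\tau_0=0$, $\tau_{l+1}=t$. Let $Z^\tau$ be the solution of the truncated equation started from $z_0$, with an additional jump by $\psi_i$ at each time $\tau_i$. Denote by $J_i$ the derivative of $Z^\tau_t$ with respect to $Z^\tau_{\tau_i}$. Given a linear map $\Pi:\R^{d+d'}\to\R^p$, let $M_i$ be the matrix with columns
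\begin{equation}\label{columns}
\Pi J_iS_j(\psi_i(z)),\qquad\Pi J_i\big(D\psi_i(z)R_k(z)-R_k(\psi_i(z))\big),\qquad z=Z^\tau_{\tau_i-},
\end{equation}
where $1\le j\le d_1$ and $1\le k\le d'$.

To treat brackets with the drift we also need a second process $H^\tau$, in some Euclidean space. It starts from a nonrandom point and satisfies, on $(\tau_i,\tau_{i+1}]$, a standard equation
\begin{equation}\label{H}
dH=c_i(H)\,ds+C_k(H)\,d\tilde V^k+\int_{\fU}\gamma_i(H_-,u)\,N'(du,ds).
\end{equation}
We assume that one of the following holds:
\begin{enumerate}
\item[(a)] $N'=\tilde N$, and $\gamma_i$ does not depend on $i$;
\item[(b)] $N'=N$, and \eqref{index} holds.
\end{enumerate}
Let $J'_i$ be the derivative of $H^\tau_t$ with respect to $H^\tau_{\tau_i}$. Given a linear map $\Pi'$ into $\R^{p'}$, put
\[
M'_i=\Pi'J'_i\,(c_{i-1}-c_i)(H^\tau_{\tau_i})\in\R^{p'}.
\]
Let $q=p+p'$. Let $G$ be the event that $\{1,\dots,l\}$ has $4q+4$ disjoint subsets $I$, for each of which the columns of the matrices $M_i$, $i\in I$, span $\R^p$ and the vectors $M'_i$, $i\in I$, span $\R^{p'}$.

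\begin{theorem}\label{key}
The vector $F=(\Pi Z^\tau_t,\Pi'H^\tau_t)$ is $\sigma(\tilde V,N)$-regular on $G$.
\end{theorem}

Countably many products of disjoint dyadic subintervals of $(0,t)$ cover $\mathbb T_l$. So we may assume that $\tau$ is uniformly distributed on one such product. For large $n$ put $\delta=2^{-n}$, and let $(s_i,s_i+\delta]$ be the dyadic interval containing $\tau_i$. We call it the $i$-th \emph{window}, and write $\tau_i=s_i+\delta v_i$. Let $\cK_n$ be generated by $s_1,\dots,s_l$ and the increments of all the noises outside the windows, and set
\[
\cH_n=\cK_n\vee\sigma(\tilde V,N).
\]
These $\sigma$-algebras increase with $n$. Given $\cK_n$, the variables $v_i$ and the noises in the different windows are independent, and each $v_i$ is uniform on $(0,1]$.

We compare $Z^\tau$ with the trajectory obtained by deleting the windows. Let $\Phi_0=\phi_{0,s_1}$ and $\Phi_i=\phi_{s_i+\delta,s_{i+1}}$, where $s_{l+1}=t$, and define
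\[
z^\circ_1=\Phi_0(z_0),\qquad z^\circ_{i+1}=\Phi_i(\psi_i(z^\circ_i)),\qquad
J^\circ_i=D(\Phi_l\circ\psi_l\circ\dots\circ\psi_{i+1}\circ\Phi_i)(\psi_i(z^\circ_i)).
\]
Let $M^\circ_i$ be given by \eqref{columns} with $J^\circ_i$ and $z^\circ_i$ in place of $J_i$ and $z$. In the same way, using the solution maps $\Phi'_i$ of \eqref{H} between the windows and no maps $\psi_i$, define $h^\circ_i$, $J'^\circ_i$ and $M'^\circ_i$. All these objects are $\cK_n$-measurable. Finally, set
\[
\fm_{s,s'}(z)=S_j(z)(W^j_{s'}-W^j_s)+R_k(z)(\tilde V^k_{s'}-\tilde V^k_s)+\int_s^{s'}\!\!\int_{\fU}\zeta(z,u)\,d\tilde N,
\]
\[
\Lambda_i(z)=D\psi_i(z)\,\fm_{s_i,\tau_i}(z)+\fm_{\tau_i,s_i+\delta}(\psi_i(z)),
\]
\[
\Theta=\sum_{i=1}^l\big(\delta^{-1/2}\,\Pi J^\circ_i\Lambda_i(z^\circ_i),\ v_iM'^\circ_i\big),\qquad D_\delta(x,x')=(\delta^{1/2}x,\delta x').
\]
Let $\beta=1/2$ in case (a) and $\beta=(1-\alpha)/2$ in case (b). We write $O_1(a)$ and $O_2(a)$ for random variables whose $L_1(Q)$ and $L_2(Q)$ norms, respectively, are at most $Ca$, with $C$ independent of $n$.

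\begin{lemma}\label{expansion}
There is an $\cH_n$-measurable vector $F^\circ$ such that
\[
F=F^\circ+D_\delta(\Theta+\epsilon),\qquad\E(1\wedge|\epsilon|)\le C\delta^\beta,\qquad\E|\Theta|\le C.
\]
Moreover, $(J^\circ_i,M^\circ_i,M'^\circ_i)\to(J_i,M_i,M'_i)$ almost surely as $n\to\infty$.
\end{lemma}

\begin{proof}
We argue conditionally on $\tau$, with constants independent of $\tau$. For $0\le s'-s\le\delta$, It\^o's isometry and \eqref{flow} give
\begin{equation}\label{short}
\begin{gathered}
\phi_{s,s'}(z)=z+\fm_{s,s'}(z)+O_2(\delta),\qquad D\phi_{s,s'}(z)=\mathrm{Id}+O_2(\delta^{1/2}),\\
\fm_{s,s'}(z)=O_2(\delta^{1/2}),\qquad\fm_{s,s'}(z+h)-\fm_{s,s'}(z)=O_2(\delta^{1/2}|h|).
\end{gathered}
\end{equation}
On an arbitrary time interval, Taylor's formula and \eqref{flow} give
\begin{equation}\label{long}
\begin{gathered}
\phi(z+h)-\phi(z)=O_2(|h|),\qquad D\phi(z+h)-D\phi(z)=O_2(|h|),\\
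\phi(z+h)-\phi(z)-D\phi(z)h=O_1(|h|^2).
\end{gathered}
\end{equation}
These estimates are uniform in $z$, and their analogues hold for \eqref{H}. By independence they can be used for random $z$ and $h$ determined by the past.

Put $a_i=Z^\tau_{s_i}-z^\circ_i$. Then $a_1=0$, and by induction $a_i=O_2(\delta^{1/2})$. Applying \eqref{short} on both sides of $\tau_i$, and Taylor's formula to $\psi_i$, we obtain
\[
Z^\tau_{s_i+\delta}=\psi_i(z^\circ_i)+D\psi_i(z^\circ_i)a_i+\Lambda_i(z^\circ_i)+O_1(\delta).
\]
The left-hand side is also $\psi_i(z^\circ_i)+O_2(\delta^{1/2})$. Hence by \eqref{long}
\[
a_{i+1}=D\Phi_i(\psi_i(z^\circ_i))\big(D\psi_i(z^\circ_i)a_i+\Lambda_i(z^\circ_i)\big)+O_1(\delta),
\]
and iteration gives
\begin{equation}\label{Zexp}
Z^\tau_t=z^\circ_{l+1}+\sum_iJ^\circ_i\Lambda_i(z^\circ_i)+O_1(\delta).
\end{equation}

Next let $H^*$ be the solution of \eqref{H} with switching times $s_i$ in place of $\tau_i$. It is $\cH_n$-measurable. Consider case (a). The equation for $e=H^\tau-H^*$ consists of terms with coefficients of size $O(|e|)$ and of the source
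\[
\sum_i{\bf1}_{(s_i,\tau_i]}(s)\,(c_{i-1}-c_i)(H^\tau_s)\,ds.
\]
By Gronwall's lemma $e_s=O_2(\delta)$, uniformly in $s$. Thus over one window the terms other than the source contribute $O_2(\delta^{3/2})$. In the $i$-th window both $H^\tau$ and $H^*$ equal $h^\circ_i+O_2(\delta^{1/2})$. Therefore
\[
e_{s_i+\delta}=e_{s_i}+\delta v_i\,(c_{i-1}-c_i)(h^\circ_i)+O_2(\delta^{3/2}).
\]
By \eqref{long} and the Cauchy--Schwarz inequality, $e_{s_{i+1}}=D\Phi'_i(h^\circ_i)e_{s_i+\delta}+O_1(\delta^{3/2})$. Consequently
\begin{equation}\label{Hexp}
\Pi'H^\tau_t=\Pi'H^*_t+\delta\sum_iv_iM'^\circ_i+O_1(\delta^{1+\beta}).
\end{equation}

In case (b), delete from the windows the atoms with $|u|>\delta$. By \eqref{index} this changes $H^\tau$ or $H^*$ with probability at most $C\delta^{1-\alpha}$. For the modified processes there is one more source in the equation for $e$, coming from $\gamma_{i-1}-\gamma_i$. It is bounded by $C$ times the sum of $|u|$ over the remaining atoms in the windows. The $L_2(Q)$ norm of this sum is at most
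\[
C\delta\int_{|u|\le\delta}|u|\,d\nu+C\Big(\delta\int_{|u|\le\delta}|u|^2\,d\nu\Big)^{1/2}\le C\delta^{1+\beta}.
\]
So \eqref{Hexp} holds for the modified processes. In both cases \eqref{Zexp} and \eqref{Hexp} give the expansion, with $F^\circ=(\Pi z^\circ_{l+1},\Pi'H^*_t)$. The bound on $\E|\Theta|$ follows from \eqref{flow} and \eqref{short}.

Finally, $J_i$ and $J'_i$ are products of a fixed number of Jacobian matrices, all with bounded moments of every order. By \eqref{short} and \eqref{long}, each factor differs by $O_2(\delta^{1/2})$ from its counterpart in $J^\circ_i$ or $J'^\circ_i$. The points $Z^\tau_{\tau_i-}$ and $H^\tau_{\tau_i}$ differ from $z^\circ_i$ and $h^\circ_i$ by the same order. By H\"older's inequality
\[
(J^\circ_i,M^\circ_i,M'^\circ_i)-(J_i,M_i,M'_i)=O_1(2^{-n/2}),
\]
which implies almost sure convergence.
\end{proof}

For $K\ge1$ let $G_n(K)\in\cK_n$ be the event that $|J^\circ_i|\le K$ for all $i$, and that there are $4q+4$ disjoint subsets $I$ with
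\[
\sum_{i\in I}|(M^\circ_i)^\top\theta|^2\ge|\theta|^2/K,\qquad\sum_{i\in I}(M'^\circ_i\cdot\theta')^2\ge|\theta'|^2/K
\]
for all $\theta\in\R^p$ and $\theta'\in\R^{p'}$. By Lemma \ref{expansion}, almost every $\omega\in G$ belongs to $G_n(K)$ for some integer $K$ and all large $n$. Let $\mu$ be the conditional distribution of $\Theta$ given $\cH_n$, and let $\hat\mu$ be its Fourier transform.

\begin{lemma}\label{fourier}
There is a constant $C$, depending on $K$ but not on $n$, such that
\[
\E\big(|\hat\mu(\vartheta)|^2\,\big|\,\cK_n\big)\le C|\vartheta|^{-2q-2}\quad\text{on $G_n(K)$, for }|\vartheta|\ge2.
\]
\end{lemma}

\begin{proof}
Write $\vartheta=(\theta,\theta')$. Given $\cH_n$, the summands of $\Theta$ are independent, so $\hat\mu(\vartheta)=\prod_i\varphi_i$ with $|\varphi_i|\le1$. Given $\cK_n$, the factor $\varphi_i$ depends only on $\tilde V$ and $N$ in the $i$-th window. Hence the factors are conditionally independent.

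Fix $i$, and put $z=z^\circ_i$, $w=(\Pi J^\circ_i)^\top\theta$ and $\varkappa=M'^\circ_i\cdot\theta'$. Let $\fm'$ denote $\fm$ without the terms containing $W$. The corresponding part of $\Lambda_i(z)$ is
\[
\fm'_{s_i,s_i+\delta}(\psi_i(z))+\big[D\psi_i(z)\,\fm'_{s_i,\tau_i}(z)-\fm'_{s_i,\tau_i}(\psi_i(z))\big].
\]
The first term is $\cH_n$-measurable. Denote by $\ell_v$ the scalar product of $\delta^{-1/2}w$ with the square bracket at $\tau_i=s_i+\delta v$. Given $\cK_n$, this is a centred L\'evy process in $v$, with variance at most $C|\theta|^2v$. Its Gaussian part has variance $av$, where
\[
a=\sum_k\big(w\cdot(D\psi_i(z)R_k(z)-R_k(\psi_i(z)))\big)^2.
\]
Integrating out $W$ and $v_i$, we get
\[
|\varphi_i|=\Big|\int_0^1g(v)\,e^{\mathrm i(\ell_v+\varkappa v)}\,dv\Big|,\qquad g(v)=e^{-va_0/2-(1-v)a_1/2},
\]
where $a_0\ge0$ and $a_1=\sum_j(w\cdot S_j(\psi_i(z)))^2$. Note that $a+a_1=|(M^\circ_i)^\top\theta|^2$.

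The modulus of the characteristic function of a L\'evy process is at most that of its Gaussian part. Expanding the square, we therefore obtain
\begin{equation}\label{first}
\E(|\varphi_i|^2\,|\,\cK_n)\le\int_0^1\!\!\int_0^1e^{-(1-v)a_1/2}\,e^{-|v-v'|a/2}\,dv\,dv'\le\frac C{1+|(M^\circ_i)^\top\theta|^2}.
\end{equation}

For a second estimate, suppose that $h=\pi/|\varkappa|\le1$, and put $f=ge^{\mathrm i\ell}{\bf1}_{[0,1]}$. A shift by $h$ changes the sign of $e^{\mathrm i\varkappa v}$, and $g$ is monotone with values in $[0,1]$. Hence
\[
2|\varphi_i|\le\int_\R|f(v+h)-f(v)|\,dv\le3h+\int_0^{1-h}|\ell_{v+h}-\ell_v|\,dv.
\]
This gives
\begin{equation}\label{second}
\E(|\varphi_i|^2\,|\,\cK_n)\le\frac{C(1+|\theta|^2)}{|M'^\circ_i\cdot\theta'|},
\end{equation}
which holds trivially also when $h>1$.

If $|\theta|\ge|\vartheta|^{1/4}$, then by \eqref{first} each of the $4q+4$ subsets contains an index $i$ with $\E(|\varphi_i|^2\,|\,\cK_n)\le C|\vartheta|^{-1/2}$. If $|\theta|<|\vartheta|^{1/4}$, then $|\theta'|\ge|\vartheta|/2$, and the same follows from \eqref{second}. Multiplying these bounds proves the lemma.
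\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\kappa$ be a real even Schwartz function on $\R^q$ whose Fourier transform has compact support and equals $1$ on the ball of radius $2$. Put $\lambda=\delta^{-\beta/2}$, and let $\kappa_n$ be the density of the image of $\kappa\,dx$ under $\lambda^{-1}D_\delta$. Then $\kappa_{n+1}-\kappa_n$ is the image under $D_\delta$ of $\chi_\lambda(x)=\lambda^q\chi(\lambda x)$. Here $\chi$ is a Schwartz function independent of $n$, and $\hat\chi$ is supported in an annulus $\{2\le|\vartheta|\le C\}$.

Since $|\chi_\lambda(\cdot-\epsilon)-\chi_\lambda|_{L_1}\le C\lambda(1\wedge|\epsilon|)$, the quantity $\Delta_n$ of Lemma \ref{criterion} satisfies
\[
\Delta_n\le|\mu*\chi_\lambda|_{L_1}+C\lambda\,\E(1\wedge|\epsilon|\,|\,\cH_n).
\]
We use the Cauchy--Schwarz inequality on $\{|x|\le\lambda\}$ and Markov's inequality on its complement to get
\[
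|\mu*\chi_\lambda|_{L_1}\le C\lambda^{q/2}|\mu*\chi_\lambda|_{L_2}+C\lambda^{-1}\big(1+\E(|\Theta|\,|\,\cH_n)\big).
\]
By Plancherel's theorem and Lemma \ref{fourier}, $\E({\bf1}_{G_n(K)}|\mu*\chi_\lambda|^2_{L_2})\le C\lambda^{-q-2}$. Together with Lemma \ref{expansion} this yields
\[
\E({\bf1}_{G_n(K)}\Delta_n)\le C(\lambda^{-1}+\lambda\delta^\beta)\le C2^{-n\beta/2}.
\]
Thus $\sum_n{\bf1}_{G_n(K)}\Delta_n<\infty$ almost surely for every $K$. So $\sum_n\Delta_n<\infty$ almost surely on $G$, and Lemma \ref{criterion} finishes the proof.
\end{proof}

\section{The bracket conditions}

In this section $Z$ is the solution of the truncated equation, and $\mathsf J_s=D\phi_{0,s}(z_0)$. For a smooth vector field $U$ we put
\[
U^\sharp(s)=\mathsf J_s^{-1}U(Z_s).
\]
At an atom $(s,u)$ of $N$ with $u\in\fU$ this process has the jump
\begin{equation}\label{jump}
\Delta U^\sharp(s)=\mathsf J_{s-}^{-1}(\psi_u^*U-U)(Z_{s-})=[E_u,U]^\sharp(s-)+O(|u|^2),
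\end{equation}
where the random constant in $O(|u|^2)$ is uniform in $s\le T$. From now on a \emph{hidden atom} is an atom with mark in $\fU_0$. The next lemma adapts the zero-one law argument of the probabilistic proof of H\"ormander's theorem; compare \cite{BM} and \cite{FLT}.

\begin{lemma}\label{span}
Let $\mathcal U\subset\fg$ be a finite set. Let $\Sigma_s$ be the span of the vectors $S_j^\sharp(\tau)$ and $\Delta U^\sharp(\tau)$, $U\in\mathcal U$, over the times $\tau\le s$ of the hidden atoms. Then almost surely, for all $s>0$, the space $\Sigma_s$ contains the value at $z_0$ of the ideal generated by the $S_j$ and by $[E_u,U]$, $u\in\cA_0$, $U\in\mathcal U$.
\end{lemma}

\begin{proof}
By Blumenthal's zero-one law, $\Sigma=\bigcap_{s>0}\Sigma_s$ is nonrandom. The stopping time $\varsigma=T\wedge\inf\{s>0:\Sigma_s\ne\Sigma\}$ is almost surely positive. Fix a vector $w\perp\Sigma$. Let $\cN$ be the linear space of smooth fields $U$ such that almost surely $w\cdot U^\sharp=0$ on $[0,\varsigma)$. The times of the hidden atoms are dense, so $S_j\in\cN$ by right continuity.

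Suppose that $w\cdot\Delta U^\sharp$ vanishes at all atoms of $N_i$ before $\varsigma$, where $i=0$ or $i=1$. We claim that
\begin{equation}\label{claim}
[E_u,U]\in\cN\quad\text{for all }u\in\cA_i.
\end{equation}
Let $e$ be active for $\nu_i$. Almost surely, for every $s<\varsigma$ there are atoms $(s_n,u_n)$ of $N_i$ with $u_n\in\fU$ such that $s_n$ decreases strictly to $s$, $u_n\to0$ and $u_n/|u_n|\to e$. Dividing \eqref{jump} by $|u_n|$ and letting $n\to\infty$ gives $w\cdot[E_e,U]^\sharp(s)=0$. Now \eqref{claim} follows by linearity. In particular, $[E_u,U]\in\cN$ for $u\in\cA_0$ and $U\in\mathcal U$.

Next let $U\in\cN$. By It\^o's formula applied to \eqref{local} and its linearisation,
\begin{align*}
dU^\sharp={}&\Big([A,U]+\tfrac12[S_j,[S_j,U]]+\tfrac12[R_k,[R_k,U]]\Big)^\sharp ds+[S_j,U]^\sharp\,dW^j+[R_k,U]^\sharp\,d\tilde V^k\\
&+\int_{\fU}[E_u,U]^\sharp(s-)\,\tilde N(du,ds)+\int_{\fU}\big(\psi_u^*U-U-[E_u,U]\big)^\sharp(s-)\,N(du,ds).
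\end{align*}
The continuous part of the quadratic variation of $w\cdot U^\sharp$ vanishes before $\varsigma$. Hence $[S_j,U]$ and $[R_k,U]$, $k\ge1$, belong to $\cN$, and so do the double brackets above. By \eqref{claim}, $[E_u,U]\in\cN$ for all $u\in\cA$.

Take the scalar product of the above equation with $w$. On $[0,\varsigma)$ the three martingale terms vanish. The last term is then the sum of the jumps of $w\cdot U^\sharp$, so it vanishes too. It follows that $[A,U]\in\cN$, and hence $[R_0,U]\in\cN$.

Thus $\cN$ is stable under brackets with all generators of $\fg$, and it contains the ideal in question. Evaluating at $s=0$, we see that $w$ is orthogonal to the value of this ideal at $z_0$.
\end{proof}

\begin{corollary}\label{groups}
Almost surely, for every $t>0$ there are $4d+4$ disjoint groups of at most $2d$ hidden atoms in $(0,t)$ with the following property. Over each group, the vectors $S_j^\sharp(\tau)$ and $\Delta R_k^\sharp(\tau)$, $k\ge1$, span a space containing $\cI(z_0)$, and together with the vectors $\Delta R_0^\sharp(\tau)$ they span a space containing $\cJ(z_0)$.
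\end{corollary}

\begin{proof}
Apply Lemma \ref{span} with $\mathcal U=\{R_1,\dots,R_{d'}\}$ and with $\mathcal U=\{R_0,\dots,R_{d'}\}$. In each case $d$ atoms suffice, which gives one group. Choose each further group before the first atom of the preceding one.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secproof}

Put $l_0=2d(4d+4)$. We use Mecke's formula \cite[Theorem 4.4]{LP}. For a nonnegative measurable function $f$ of $l$ atoms and of the noise, it states that
\begin{equation}\label{mecke}
\E\sum f(\tau,u;W,\tilde V,N)=\int_{\fU_0^l}\int_{\mathbb T_l}\E f\Big(\tau,u;W,\tilde V,N+\sum_{i=1}^l\delta_{(\tau_i,u_i)}\Big)\,d\tau\,\nu_0^{\otimes l}(du),
\end{equation}
where the first sum runs over the time-ordered $l$-tuples of hidden atoms in $(0,t)$. The solution of the truncated equation driven by the enlarged measure on the right is the process $Z^\tau$ of Section 5.

Let $\Pi$ be the projection onto the $x$-coordinates, so that $p=d$, and take $p'=0$. Since $J_i=\mathsf J_t\mathsf J_{\tau_i}^{-1}$, the columns \eqref{columns} are
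\begin{equation}\label{identify}
\Pi\,\mathsf J_tS_j^\sharp(\tau_i)\quad\text{and}\quad-\Pi\,\mathsf J_t\Delta R_k^\sharp(\tau_i).
\end{equation}
The matrix $\mathsf J_t$ maps $\R^d\times\{0\}=\cI(z_0)$ onto itself. So by Corollary \ref{groups}, almost surely some tuple of at most $l_0$ hidden atoms satisfies the spanning condition which defines $G$.

Let $\Gamma$ be $\cF^Y_t$-negligible. It is a function of $(\tilde V,N_1)$, and is not affected by adding hidden atoms. Let $f$ be the indicator of the event that the tuple satisfies the spanning condition and the truncated signal at time $t$ belongs to $\Gamma$. By Theorem \ref{key} the right-hand side of \eqref{mecke} is zero. Summing over $l\le l_0$, we see that the truncated signal almost surely avoids $\Gamma$. Hence $X_t$ is $\cF^Y_t$-regular on $\Omega_t$, and Lemma \ref{propagate} completes the proof. \qed

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

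Throughout this section Assumption \ref{A3} holds, and $O$ and $\varepsilon$ are taken sufficiently small. We may replace $L$ by
\[
L_t=\int_0^t\!\!\int_{\fU_0}u\,\tilde N(du,ds).
\]
Indeed, the original process is obtained from this one by adding a drift and an independent compound Poisson process. The latter vanishes on $[0,t]$ with positive probability, so the absolute continuity of $\Xi L_t$ is not affected.

Suppose first that $\fg(z_0)\ne\R^{d+d'}$. By Nagano's theorem \cite{Na} there is a local analytic submanifold through $z_0$ whose tangent space at each of its points $z$ is $\fg(z)$. The jump maps preserve it, so on $\Omega_t$ the process $Z$ stays on it. Since $R_1,\dots,R_{d'}$ are tangent to it, its sections $\{y=\mathrm{const}\}$ are submanifolds of $\R^d$ of dimension less than $d$. Thus $P_t$ has a singular part with positive probability for small $t$. In this case $\cJ(z_0)$ and the vectors $E_u(z_0)$, $u\in\cA_0$, do not span $\R^d$, so $\Xi L_t$ is singular as well. Both theorems therefore hold.

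From now on we assume that $\fg(z_0)=\R^{d+d'}$.

\begin{lemma}\label{coords}
There are coordinates $(z^1,z^2,z^3,y)\in\R^p\times\R^{p'}\times\R^{p''}\times\R^{d'}$ on a box around $z_0$ in which $\cI$ is spanned by the $z^1$-directions and $\cJ$ by the $(z^1,z^2)$-directions. For $U\in\fg$, the $(z^2,z^3,y)$-components of $U$ do not depend on $z^1$, and its $(z^3,y)$-components do not depend on $(z^1,z^2)$.
\end{lemma}

\begin{proof}
This is a standard argument, see \cite{SJ}. For $U\in\fg$ and $U'$ in an ideal, analyticity gives $(\exp sU)^*U'=\sum_k\frac{s^k}{k!}\,\mathrm{ad}_U^kU'$ for small $s$. So the flows of $\fg$ preserve the distributions $\cI$ and $\cJ$. By the Chow--Rashevskii theorem these flows connect $z_0$ with all nearby points. Hence both distributions have constant rank near $z_0$. They are involutive and annihilate $dy$, so the Frobenius theorem gives the coordinates. The last assertion restates their invariance under brackets with $U$.
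\end{proof}

We write \eqref{local} in these coordinates and then truncate it. Since $y$ is unchanged, the change of coordinates preserves $\cF^Y_t$-negligible sets.

\begin{lemma}\label{leaf}
Suppose that either {\rm(a)} condition \eqref{comm} holds, or {\rm(b)} $r=0$, $p''=0$ and \eqref{index} holds. Then $(Z^1_t,Z^2_t)$ is $\cF^Y_t\vee\sigma(L_t)$-regular on $\Omega_t$.
\end{lemma}

\begin{proof}
Let a bar denote projection onto the coordinates $(z^2,z^3,y)$. Then $\bar S_j=0$. For $u\in\fU_0$ the map $\bar\psi_u=\exp\bar E_u$ preserves $\bar R_1,\dots,\bar R_{d'}$, because $[\bar E_u,\bar R_k]=0$. In case (a) it also preserves all $\bar E_{u'}$, $u'\in\cA$.

Fix $l\le l_0$ and marks $u_1,\dots,u_l\in\fU_0$. Put $g_0=\mathrm{id}$ and $g_i=\bar\psi_i\circ\dots\circ\bar\psi_1$. For small $\varepsilon$ these maps are close to the identity on the box. As long as $Z^\tau$ is in $O$, define
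\[
H_s=g_i^{-1}(\bar Z^\tau_s)\quad\text{for }\tau_i\le s<\tau_{i+1},
\]
using $g_l$ also at $s=t$. This process has no jumps at the times $\tau_i$. By It\^o's formula it satisfies \eqref{H}, in case (a) or (b) respectively, with
\[
C_k=\bar R_k,\qquad c_i=g_i^*\bar R_0+c,\qquad\mathrm{id}+\gamma_i(\cdot,u)=g_i^{-1}\circ\bar\psi_u\circ g_i,
\]
where $c$ does not depend on $i$. Multiplying these coefficients by a common cut-off function, we get a standard equation. Its solution $H^\tau$ agrees with $H$ on the event $\Omega^\tau_t$ that $Z^\tau$ stays in $O$ up to time $t$. Let $\Pi$ and $\Pi'$ be the projections onto $z^1$ and $z^2$.

We check the spanning condition. On $\Omega^\tau_t$ the matrix $\mathsf J_t$, computed along $Z^\tau$, maps the coordinate subspaces $\cI$ and $\cJ$ onto themselves. By \eqref{identify}, for each group from Corollary \ref{groups} the columns of the matrices $M_i$ span $\R^p$. By the chain rule,
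\[
Dg_l(H_t)\,J'_i\,(c_{i-1}-c_i)(H_{\tau_i})=-\overline{\mathsf J_t\Delta R_0^\sharp(\tau_i)}.
\]
The vectors $\mathsf J_tS_j^\sharp(\tau_i)$ and $\mathsf J_t\Delta R_k^\sharp(\tau_i)$, $k\ge1$, project to zero. Hence, over each group, the span of the vectors on the right contains the $z^2$-directions. Since $Dg_l$ preserves these directions, the vectors $M'_i$ span $\R^{p'}$. So on $\Omega_t$, almost surely, some tuple of at most $l_0$ hidden atoms satisfies the condition defining $G$.

The $(z^3,y)$-components of $H$ do not depend on $\tau$ or $W$. In case (b) they reduce to $Y$. In case (a) they solve a closed equation whose coefficients do not depend on $i$, because $[E_u,R_0]\in\cJ$. Thus on $\Omega^\tau_t$ the $z^2$-component of $Z^\tau_t$ is the image of $\Pi'H^\tau_t$ under a $\sigma(\tilde V,N)$-measurable local diffeomorphism. By Theorem \ref{key}, the $(z^1,z^2)$-component of $Z^\tau_t$ is $\sigma(\tilde V,N)$-regular on $G\cap\Omega^\tau_t$.

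Finally, adding the atoms $(\tau_i,u_i)$ replaces $L_t$ by $L_t+\sum_iu_i$, which does not depend on $\tau$. So it turns an $\cF^Y_t\vee\sigma(L_t)$-negligible set into a $\sigma(\tilde V,N)$-negligible one. We conclude by \eqref{mecke}, as in Section \ref{secproof}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (i) follows from Lemma \ref{leaf}(b) and Lemma \ref{propagate}.

In part (ii) we have $p''\ge1$. Put $a_k=e^{-k^3}$ and $\nu_i=\sum_{k\ge1}\sum_e\delta_{a_ke}$, where $e$ runs through an orthonormal basis of $\cA_i$. On $\Omega_t$ the process $(Z^3,Y)$ agrees with the solution $U$ of a standard equation, obtained by projecting \eqref{local} onto $(z^3,y)$ and truncating. Write this equation with uncompensated jumps, and let $U^k$ be its solution when the atoms of size less than $a_k$ are deleted. By Gronwall's lemma $\E|U_t-U^k_t|^2\le Ca_{k+1}^2$. By the Borel--Cantelli lemma and the law of large numbers, almost surely for all large $k$ we have $|U_t-U^k_t|\le a_k$, and at most $k^2$ atoms are retained in $[0,t]$.

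Let $\varphi_s$ be the flow of the continuous part of this equation. It is generated by the projections of $R_0,\dots,R_{d'}$, and is $\cF^Y_s$-measurable. Writing $\psi_u$ also for the projected jump maps, we obtain $\varphi_t^{-1}(U^k_t)$ from $U_0$ by applying the maps $\varphi_s^{-1}\circ\psi_u\circ\varphi_s$ of the retained atoms $(s,u)$ in chronological order.

Let $\Omega'_t\subset\Omega_t$ be the event that $\varphi_s$ is $C^1$-close to the identity on the box for all $s\le t$, and that the sum of $|u|$ over all atoms in $[0,t]$ is small, with fixed small thresholds. Then $Q(\Omega'_t)\to1$ as $t\to0$. On $\Omega'_t$ each of the above maps moves points by at most $C|u|$, so all the intermediate points stay near $U_0$. There $\varphi_s^{-1}\circ\psi_u\circ\varphi_s=\psi_u$ for hidden marks $u$, since $[E_u,R_k]\in\cJ$ for $0\le k\le d'$.

Thus on $\Omega'_t$ the point $U^k_t$ is determined by the observations and by the chronological list of the retained marks. There are at most $\exp(Ck^2\log k)$ lists of length at most $k^2$. So on $\Omega'_t$, almost surely for all large $k$, the vector $Z^3_t$ lies in an $\cF^Y_t$-measurable union $\Gamma_k$ of that many balls of radius $a_k$. The volume of $\Gamma_k$ tends to zero, and hence $\liminf_k\Gamma_k$ is $\cF^Y_t$-negligible. Consequently $X_t$ is not $\cF^Y_t$-regular for small $t$.
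\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Project all fields onto $(z^3,y)$. By \eqref{comm} and the definition of $\cJ$, the projection of $E_u$, $u\in\cA_0$, commutes with the projections of all elements of $\fg$. Its zero set is therefore invariant under their flows. So if it vanishes at the initial point, it vanishes nearby.

Choose a basis of a complement of $\cA_0\cap\ker\Xi$ in $\cA_0$. The corresponding projected fields commute, are linearly independent, and annihilate $dy$. We can straighten them simultaneously by changing the coordinate $z^3$. After identifying $\R^{p''}$ with $\R^d/\cJ(z_0)$, the projection of $E_u$ is then the constant field $(\Xi u,0)$ for every $u\in\cA_0$. The other projected coefficients are locally invariant under the translations along $\Xi\cA_0$.

Let $\Omega'_t$ be the part of $\Omega_t$ on which $\sup_{s\le t}|L_s|$ is below a fixed small number. Then $Q(\Omega'_t)\to1$ as $t\to0$. On $\Omega'_t$ the process $(Z^3-\Xi L,Y)$ solves a closed equation driven by $\tilde V$ and $N_1$. Hence
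\begin{equation}\label{split}
Z^3_t=\hat z_t+\Xi L_t\quad\text{on }\Omega'_t,
\end{equation}
where $\hat z_t$ is $\cF^Y_t$-measurable. Note that $L$ is independent of $\cF^Y_t$ under $Q$.

Suppose that $\Xi L_t$ is absolutely continuous for all $t>0$, and let $\Gamma$ be $\cF^Y_t$-negligible. Let $\Gamma'$ be the set of those $z^3$ at which the $(z^1,z^2)$-section of $\Gamma$ has positive measure. By Fubini's theorem $\Gamma'$ is $\cF^Y_t$-negligible. So by \eqref{split} and independence, $Z^3_t\notin\Gamma'$ almost surely on $\Omega'_t$. When $\hat z_t+\Xi L_t\notin\Gamma'$, the section of $\Gamma$ at this point is null, and it is $\cF^Y_t\vee\sigma(L_t)$-measurable. By Lemma \ref{leaf}(a) the vector $(Z^1_t,Z^2_t)$ avoids it almost surely on $\Omega'_t$. Thus $X_t$ is $\cF^Y_t$-regular on $\Omega'_t$, and Lemma \ref{propagate} gives the density for every $t\in(0,T]$.

Conversely, suppose that the density exists for every $t\in(0,T]$. Let $\mathfrak s(t)$ be the mass of the singular part of the distribution of $\Xi L_t$, and let $\Gamma_t$ be a Lebesgue null set carrying this part. The set $\{z^3\in\hat z_t+\Gamma_t\}$ is $\cF^Y_t$-negligible. So by \eqref{split} the event $\Omega'_t\cap\{\Xi L_t\in\Gamma_t\}$ has probability zero, and
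\[
\mathfrak s(t)\le1-Q(\Omega'_t)\to0\quad\text{as }t\to0.
\]
Since $\Xi L$ has independent increments, $\mathfrak s$ is nonincreasing. Hence $\mathfrak s(t)=0$ for all $t>0$, which finishes the proof.
\end{proof}

\end{document}
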